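# Values of zeta functions at s = 1/2 for arbitrary schemes over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramachandran expressed the square of the leading coefficient of $\zeta(X,s)$ at $s=\frac12$ as a Weil-étale Euler characteristic, for $X$ smooth and projective over $\mathbb F_q$ with $q$ a square. We prove such a formula, including its $p$-part, for every separated scheme of finite type over every finite field. We also treat every Weil number on the line $\mathrm{Re}\,s=\frac12$ and every rational $s\in(0,1)$. Neither resolution of singularities nor any other conjecture is assumed.

## 1. Introduction

Let $k=\mathbb F_q$ with $q=p^f$. For a separated $k$-scheme $U$ of finite type, write $\zeta(U,s)=Z(U,q^{-s})$.

### 1.1. Known results

Suppose $q$ is a square, $E$ is an elliptic curve with Frobenius $\sqrt q$, and $X$ is smooth and projective. Ramachandran [Ra, Theorem 1] proved that the Weil-étale groups $H^i_W(X,E)$ are finitely generated. Their ranks give the order of $\zeta(X,s)$ at $s=\frac12$, and the leading coefficient satisfies $c_X^2=q^{\chi(\mathcal O_X)}/\chi(X,E)$.

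The closest other results are the following.

* Birch–Swinnerton-Dyer formulas for constant abelian varieties were proved by Milne [Mi1] over smooth projective curves. Keller [Ke] treated smooth projective varieties with torsion-free Néron–Severi group and reduced Picard scheme. Geisser and Suzuki [GS] gave a Weil-étale formula for abelian varieties over function fields of curves with finite Tate–Shafarevich group.
* Milne and Ramachandran [MR1] proved a $p$-adic formula for coherent complexes over the Raynaud ring, and Mondal [Mo] proved one for perfect $F$-gauges. For a singular or open variety, [MR1] uses a complex built from a chosen hypercover. The groups and the correcting factor are then those of this auxiliary complex.
* At integers, Geisser [Ge] treated arbitrary $U$ assuming resolution of singularities, and also the Tate and Beilinson conjectures at positive integers. Hyslop [Hy] obtained the prime-to-$p$ part for all $U$. He obtained the $p$-part without resolution when a compactification and its boundary can be built from suitable smooth proper schemes by abstract blow-ups.

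### 1.2. New results

A *pair* $(X,D)$ is a proper $k$-scheme $X$ with a closed subscheme $D$. Neither need be reduced or projective. Put
$$U=X\setminus D,\qquad d=\dim X,\qquad \chi=\chi(\mathcal O_X)-\chi(\mathcal O_D).$$
By Nagata's theorem every separated $U$ of finite type arises in this way. For a contravariant functor $\mathcal F$ to complexes, put $\mathcal F(X,D)=\mathrm{fib}(\mathcal F(X)\to\mathcal F(D))$.

Let $A$ be an abelian variety of dimension $g$ over $k$, let $\gamma$ be the arithmetic Frobenius, and write $\bar X=X\otimes_k\bar k$. The Weil-étale complex [Li] is
$$\mathcal W(X)=R\Gamma_W(X,A)=\mathrm{fib}\big(1-\gamma\mid R\Gamma_{\rm et}(\bar X,A)\big).$$
Any complex $\mathrm{fib}(1-\gamma\mid C)$ carries the operator $\theta:\mathrm{fib}\to C\to\mathrm{fib}[1]$. It has square zero, and up to sign it is the cup product used in [Ra].

Ramachandran's theorem is false as it stands for singular schemes: finite generation fails for a normal projective threefold (§8). We correct the theory by a uniquely divisible complex. Let $\widehat{\mathcal W}=R\varprojlim_n\mathcal W/n$ and $\mathcal V=\mathrm{cone}(\mathcal W\to\widehat{\mathcal W})$. Let $\mathcal V^h$ be the sheafification of $\mathcal V$ on proper $k$-schemes, the coverings being finite jointly surjective families. Define
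$$R\Gamma_\sharp(X,A)=\mathrm{fib}\big(\widehat{\mathcal W}(X)\to\mathcal V^h(X)\big).$$
This is functorial in $X$ and $A$, involves no choices, and carries $\theta$. The map $R\Gamma_W\to R\Gamma_\sharp$ has a $\mathbb Q$-linear cone. So with finite coefficients $R\Gamma_\sharp$ is ordinary flat cohomology.

Let $\alpha_j$ be the Frobenius eigenvalues of $A$, and put $L(U,A,t)=\prod_jZ(U,t/\alpha_j)\in\mathbb Q(t)$. For a rational function $L$, define $\mathrm{ord}\,L$ and $L^*$ by $L(t)\sim L^*(1-t)^{\mathrm{ord}\,L}$ as $t\to1$.

**Theorem A.** *Let $k$, $A$ and $(X,D)$ be arbitrary.*

1. *The groups $H^i_\sharp(X,D;A)$ are finitely generated and vanish unless $0\le i\le\max(2d,1)$. Their ranks $r_i$ and their prime-to-$p$ torsion depend only on $U$ and $A$.*
2. *The map $H^*_W(X,D;A)\to H^*_\sharp(X,D;A)$ is an isomorphism if and only if all $H^i_W(X,D;A)$ are finitely generated. This holds if $X$ is smooth and projective and $D=\emptyset$.*
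3. *$\sum(-1)^ir_i=0$ and $\sum(-1)^i\,i\,r_i=-\mathrm{ord}\,L(U,A,t)$.*
4. *The cohomology groups $h^i$ of the complex $(H^*_\sharp(X,D;A),\theta)$ are finite, and*
$$|L^*(U,A)|=\frac{q^{g\chi}}{\prod_i|h^i|^{(-1)^i}}.$$

For $A=E$ we have $L(U,E,t)=Z(U,t/\sqrt q)^2$. So [Ra, Theorem 1] is the case where $A=E$, $D=\emptyset$, and $X$ is smooth and projective.

The conjugate factors of $L$ can be separated. Let $\pi$ be a Weil $q$-number, that is, an algebraic integer all of whose conjugates have absolute value $\sqrt q$. Let $O$ be the ring of integers of $\mathbb Q(\pi)$. By Honda–Tate theory and [Wa, Theorem 3.13], there is a simple $A$ with Frobenius $\pi$ and $O\subset\mathrm{End}(A)$. Put $m=2g/[\mathbb Q(\pi):\mathbb Q]$, and write $Z(U,t)\sim c_\pi(1-\pi t)^{\rho_\pi}$ as $t\to1/\pi$.

**Theorem B.** *We have $\sum(-1)^i\,i\,r_i=-2g\rho_\pi$, and an equality of fractional ideals*
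$$c_\pi^{\,m}\,O=\pi^{m\chi}\prod_i\mathrm{Fitt}_O(h^i)^{(-1)^{i+1}}.$$

The point $s=\frac12$ is the case $\pi=\sqrt q$, $m=2$. If $q$ is not a square, $A$ is a supersingular surface, and the formula determines $c_\pi^2\in\mathbb Q(\sqrt p)$ up to a unit.

It is observed in [Ra] that there is no motive $\mathbb Z(\frac13)$. Nevertheless a flat sheaf computes the value at $\frac13$. Let $0<a<b$ be coprime integers with $b\ge3$, and let $\mathbb Z[\varpi]=\mathbb Z[x]/(x^b-p)$. For $\ell\ne p$ let $G_\ell=\mathbb Z[\varpi]\otimes\mathbb Q_\ell/\mathbb Z_\ell$, with $\gamma$ acting by $\varpi^{af}$. Let $G_p$ be the $p$-divisible group with covariant Dieudonné module $W(k)\otimes\mathbb Z[\varpi]$ and $V=\sigma^{-1}\otimes\varpi^a$. Put $G_{a/b}=\bigoplus_\ell G_\ell$.

**Theorem C.** *The groups $H^i_{\rm fl}(X,D;G_{a/b})$ are finite, almost all are zero, and*
$$\Big|\prod_{x^b=p}Z(U,x^{-af})\Big|=\frac{q^{a\chi}}{\prod_i|H^i_{\rm fl}(X,D;G_{a/b})|^{(-1)^i}}.$$
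*If $b$ divides $f$, the left side is $|\zeta(U,a/b)|^b$.*

These theorems rest on a local one. Let $\ell$ be any prime and $G$ an $\ell$-divisible group over $k$, with Frobenius eigenvalues $\alpha_j$. Put
$$L(U,G,t)=\prod_jZ(U,t/\alpha_j)\in\mathbb Q_\ell(t),\qquad R\Gamma(X,TG)=R\varprojlim_nR\Gamma_{\rm fl}(X,G[\ell^n]).$$
The latter is the fibre of $1-\gamma$ on $R\Gamma(\bar X,TG)$, so it carries $\theta$. Note that $\dim G=0$ if $\ell\ne p$.

**Theorem D.**

(a) *$R\Gamma(X,D;TG)$ is perfect over $\mathbb Z_\ell$, with cohomology in degrees $0\le i\le\max(2d+1,2)$.*

(b) *Let $X_\bullet\to X$ be a proper hypercover. The cone of $R\Gamma(X,TG)\to R\Gamma(X_\bullet,TG)$ is zero if $\ell\neq p$, and has finite cohomology groups if $\ell=p$.*

(c) *Suppose the cohomology groups $h^i_G$ of $(H^*(X,D;TG),\theta)$ are finite. Then*
$$\mathrm{ord}\,L(U,G,t)=\sum(-1)^i\,i\,\mathrm{rank}\,H^i(X,D;TG),\qquad |L^*(U,G)|_\ell^{-1}=q^{\chi\dim G}\prod_i|h^i_G|^{(-1)^i}.$$

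The case $\ell\ne p$ is classical. For $G=\mu_{p^\infty}$, part (c) extends the $p$-part of Milne's formula at $s=1$ [Mi3] to all pairs.

The integer $\chi$ and the $p$-primary torsion of the groups do depend on the pair. The theorems show that these dependences cancel. We make no claim about Geisser's eh-cohomology.

### 1.3. Method

We construct a perfect complex over $\mathbb Z_p\langle u\rangle$ whose fibre at $u=1$ is flat cohomology and whose fibre at $u=0$ is coherent cohomology. After inverting $p$ it satisfies proper descent, so alterations determine its characteristic element up to a power of $p$. That power is read off at $u=0$.

The definition of $R\Gamma_\sharp$ follows the gluing ideas of [MR2] and [EM]. The descent theorem is related to rational descent for Witt vector cohomology [BBE], [BS] and for syntomic cohomology [EM]. Our proof makes the pro-descent of the cotangent complex [Mor] quantitative and combines it with Frobenius.

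## 2. Preliminaries

We work in derived $\infty$-categories. Quotients, tensor products and completions of complexes are derived. We write $\mathcal F(X_\bullet)=\mathrm{Tot}\,\mathcal F(X_n)$ and $W=W(k)$. If $C$ has finite total cohomology, put $e(C)=\prod|H^i(C)|^{(-1)^i}$.

We use the following known results.

**(Q1)** Every proper hypercover of a proper $k$-scheme is refined by a split one with smooth projective terms. We call these *smooth hypercovers*. Étale cohomology with torsion coefficients satisfies descent for proper hypercovers. See [dJ] and [De2, §§5.3, 6.2].

**(Q2)** For $Y$ smooth and projective, Frobenius has the same characteristic polynomial on $\ell$-adic and crystalline $H^j$. It has integer coefficients, and its roots have absolute value $q^{j/2}$ [De1], [KM]. For almost all $\ell$, $H^j(\bar Y,\mathbb Z_\ell)$ is torsion-free [Ga].

**(Q3)** For a smooth hypercover of a proper scheme $X$, there is a Frobenius-equivariant isomorphism $H^j_{\rm crys}(X_\bullet/W)[1/p]\cong H^j_{\rm rig}(X)$ [Ts], [Na]. Moreover $Z(X,t)=\prod_j\det(1-t\varphi^f\mid H^j_{\rm rig}(X))^{(-1)^{j+1}}$ [EL].

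**(Q4)** The Frobenius of an abelian variety over $k$ is semisimple. For abelian varieties $A,B$ and every prime $\ell$, we have $\mathrm{Hom}_k(A,B)\otimes\mathbb Z_\ell=\mathrm{Hom}_k(A[\ell^\infty],B[\ell^\infty])$ [Ta], [WM].

Let $\Lambda=\mathbb Z_p\langle u\rangle$ be the $p$-adic completion of $\mathbb Z_p[u]$. It is a regular domain with $\mathrm{Pic}\,\Lambda=\mathrm{Pic}\,\mathbb F_p[u]=0$, hence factorial. Let $R$ be $\Lambda$ (with $\ell=p$) or $\mathbb Z_\ell[[y]]$. For a perfect $R$-complex $K$ with torsion cohomology, let $\mathrm{ch}(K)\in\mathrm{Frac}(R)^\times/R^\times$ have order $\sum(-1)^i\mathrm{length}\,H^i(K)_{\mathfrak p}$ at each height one prime $\mathfrak p$. The next lemma is standard in Iwasawa theory.

**Lemma 2.1.** *Let $K$ be a perfect $R$-complex.*

(a) *Let $\mathrm{ev}:R\to\mathbb Z_\ell$ be an evaluation of the variable such that $K\otimes_R\mathbb Z_\ell$ has finite cohomology. Then $K$ has torsion cohomology, $\mathrm{ch}(K)$ is a unit at $\ker(\mathrm{ev})$, and $e(K\otimes_R\mathbb Z_\ell)=|\mathrm{ev}\,\mathrm{ch}(K)|_\ell^{-1}$.*

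(b) *Let $R=\mathbb Z_\ell[[y]]$, and suppose the Bockstein complex $H^*(K/y)$ has finite cohomology groups $b^i$. Then $K$ has torsion cohomology. The leading term $cy^r$ of $\mathrm{ch}(K)$ satisfies $r=\sum(-1)^i\,i\,\mathrm{rank}\,H^i(K/y)$ and $|c|_\ell^{-1}=\prod|b^i|^{(-1)^i}$.*

*Proof.* (a) By Nakayama's lemma, $K$ is acyclic at $\ker(\mathrm{ev})$. The element $\mathrm{ch}(K)$ compares an $R$-basis of $\det K$ with the canonical trivialisation at that prime. The determinant and this trivialisation commute with base change [KnM].

(b) Over the discrete valuation ring $R_{(y)}$, the complex $K$ is a sum of shifts of cyclic modules. The hypothesis allows only the module $R_{(y)}/y$. So each $H=H^i(K)$ is torsion, and $yH$ vanishes at $(y)$.

The natural map $z_i:H[y]\to H/yH$ has kernel $(yH)[y]$ and cokernel isomorphic to $yH/y^2H$. By (a),
$$|\mathrm{coker}\,z_i|/|\ker z_i|=|\mathrm{ch}(yH)(0)|_\ell^{-1}.$$
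Also $\mathrm{ch}(H)=y^{m_i}\mathrm{ch}(yH)$, where $m_i=\mathrm{rank}\,H/yH$. Finally, the sequences
$$0\to H^i(K)/yH^i(K)\to H^i(K/y)\to H^{i+1}(K)[y]\to0$$
give $\mathrm{rank}\,H^i(K/y)=m_i+m_{i+1}$ and $|b^i|=|\mathrm{coker}\,z_i|\,|\ker z_{i+1}|$. Take alternating sums and products. ∎

## 3. A deformation of flat cohomology

In §§3–4, $G$ is a $p$-divisible group over $k$ of height $h$. Let $M$ be its contravariant Dieudonné module. Let $P=\mathrm{Hom}_W(M,W)$, with $F$ and $V$ the transposes of $V$ and $F$. The $\alpha_j$ are the eigenvalues of $V^f$ on $P$. Choose a decomposition $P=P_0\oplus P_1$ with $VP=P_0\oplus pP_1$, so that $\mathrm{rank}\,P_1=\dim G$.

Let $B$ be a finitely generated polynomial $k$-algebra. The Nygaard filtration of the de Rham–Witt complex $N^0=W\Omega^\bullet_B$ begins with
$$N^1=(VW(B)\to W\Omega^1_B\to\cdots),\qquad N^2=(pVW(B)\to VW\Omega^1_B\to W\Omega_B^2\to\cdots).$$
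The Frobenius $\varphi$ equals $p^jF$ in degree $j$, and is divisible by $p^i$ on $N^i$. We have $N^0/N^1=B$ and $N^1/N^2\simeq\tau^{\le1}\Omega_B^\bullet$ [BMS, §8.1]. By the Cartier isomorphism, the latter is an extension of $\Omega^1_B[-1]$ by $B$. Put
$$C^0=P\otimes_WN^0,\qquad C^i=VP\otimes N^{i-1}+P\otimes N^i=(P_0\otimes N^{i-1})\oplus(P_1\otimes N^i)\quad(i=1,2).$$
There are two maps $C^1\to C^0$: the inclusion $\iota$, and $\Phi=p^{-1}F\otimes\varphi$. Note that $\Phi(C^2)\subset pC^0$.

Extend these functors and maps to animated $k$-algebras by $p$-completed left Kan extension. Then $N^0$ is derived crystalline cohomology, which agrees with crystalline cohomology on smooth algebras [BMS, §8.2]. The functors are Zariski sheaves, so they extend to quasi-compact separated derived $k$-schemes. Define the $p$-complete $\Lambda$-complex
$$K(X)=\mathrm{fib}\big(\iota-u\Phi:\ C^1(X)\widehat\otimes_{\mathbb Z_p}\Lambda\to C^0(X)\widehat\otimes_{\mathbb Z_p}\Lambda\big).$$

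Since $C^0/C^1=P_1\otimes_W\mathcal O$,
$$K(X)/u\simeq R\Gamma(X,\mathcal O)^{\oplus\dim G}[-1].\tag{1}$$
Since $\Phi$ is divisible by $p$ on $C^2$,
$$K/p\simeq\mathrm{fib}\Big(\big((C^1/C^2)/p\big)[u]\to\big((C^0/C^2)/p\big)[u]\Big).\tag{2}$$
Here $[u]$ means $\otimes_{\mathbb F_p}\mathbb F_p[u]$. The functors $C^1/C^2$ and $C^0/C^2$ are finite successive extensions of $R\Gamma(-,\mathcal O)$ and $R\Gamma(-,\mathbb L)[-1]$, where $\mathbb L$ is the cotangent complex over $k$.

For $Y$ smooth and projective,
$$K(Y)[1/p]\simeq\mathrm{fib}\big(1-u\,V^{-1}\otimes\varphi\ \big|\ (P\otimes_WR\Gamma_{\rm crys}(Y))\otimes_{\mathbb Z_p}\Lambda[1/p]\big).\tag{3}$$

The next lemma is an instance of the comparison between flat and syntomic cohomology; see [MM, Theorem B] for a general form. We prove the explicit version that we need.

**Lemma 3.1.** *For $X$ separated of finite type over $k$, there is a natural equivalence $K(X)/(u-1)\simeq R\Gamma(X,TG)$.*

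*Proof.* We may take $X=\mathrm{Spec}\,B$. As $k$ is perfect, $G$ is the product of a multiplicative group and a group with no multiplicative part. We treat the factors separately.

*Multiplicative case.* For $G=\mu_{p^\infty}$, the assertion is the known identification of $\mathrm{fib}(\iota-\varphi/p:N^1\to N^0)$ with the $p$-completion of $R\Gamma_{\rm et}(X,\mathbb G_m)[-1]$. See [BL, Theorem 7.5.6], and [BMS, Proposition 7.17] for the quasisyntomic case.

In general $G=\mu_{p^\infty}\otimes J$ for a $\mathbb Z_p$-lattice $J$ with Galois action. Then $P=(J\otimes W(\bar k))^{\gamma}$, with $F=1\otimes\sigma$. Let $k_n/k$ be the finite extension trivialising $J/p^n$. We have $N^i(B\otimes k_n)=W(k_n)\otimes_WN^i(B)$. Tensor the known equivalence for $B\otimes k_n$ with $J/p^n$, and take derived $\mathrm{Gal}(k_n/k)$-invariants. This gives the assertion modulo $p^n$, compatibly in $n$.

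*No multiplicative part.* Now $F$ is topologically nilpotent on $P$. For a polynomial algebra $B$, the map $1-\Phi$ is therefore bijective on $P\otimes W\Omega^j_B$ for $j\ge1$. Only degree zero remains.

Choose a basis $e_j$ of $P$ with $e_j\in P_{\epsilon_j}$, $\epsilon_j\in\{0,1\}$. Then $e_j'=p^{\epsilon_j-1}Fe_j=\sum_ia_{ij}e_i$ is another basis. Write degree zero elements of $C^1$ as $\sum e_j\otimes V^{\epsilon_j}w_j$. The map $\iota-\Phi$ becomes
$$\delta:W(B)^h\to W(B)^h,\qquad\delta(w)_i=V^{\epsilon_i}w_i-\sum_ja_{ij}F^{1-\epsilon_j}w_j.$$
Every $B$ of finite type has a simplicial resolution by finitely generated polynomial algebras, and the Witt vector functor preserves this resolution. Hence $K(B)/(u-1)\simeq\mathrm{fib}(\delta\mid W(B)^h)$ for all such $B$.

Let $\mathbb D=W_\sigma[F,V]$ be the Dieudonné ring. Let $M'$ be the $\mathbb D$-module with generators $w_j$ and relations $\delta(w)=0$. In $M'$, the $W$-span of the $V^{\epsilon_j}w_j$ equals that of the $F^{1-\epsilon_j}w_j$. This span contains the generators and is stable under $F$ and $V$, so it is all of $M'$. There is a $\mathbb D$-linear map $M'\to M$ sending these two families to the bases dual to $(e_j)$ and $(e_j')$. It is therefore an isomorphism. Since $\mathbb D$ is a noetherian domain and $M$ is a torsion $\mathbb D$-module, we obtain an exact sequence
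$$0\to\mathbb D^h\xrightarrow{\cdot\delta}\mathbb D^h\to M\to0.$$

Dieudonné theory is an exact anti-equivalence between commutative affine unipotent $k$-groups and $\mathbb D$-modules on which $V$ is locally nilpotent [DG, V.1.4.3]. We normalise it so that the Witt group $\mathbb W$ corresponds to $\mathbb D[V^{-1}]/\mathbb D$. (Other normalisations twist $M$ by Frobenius, which changes neither $\dim G$ nor the $\alpha_j$.)

As $M$ injects into $M[V^{-1}]=M[1/p]$, the sequence above shows that $\delta$ is injective on $(\mathbb D[V^{-1}]/\mathbb D)^h$, with cokernel $M[1/p]/M$. Thus
$$0\to\varprojlim G[p^n]\to\mathbb W^h\xrightarrow{\delta}\mathbb W^h\to0$$
is an exact sequence of pro-algebraic groups. Apply the exact functor $(H_n)\mapsto R\varprojlim R\Gamma_{\rm fl}(B,H_n)$, which sends $\mathbb W$ to $W(B)$. ∎

**Lemma 3.2.** *If $X$ is a proper $k$-scheme, then $K(X)$ is perfect over $\Lambda$ and has no cohomology in negative degrees.*

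*Proof.* Each $H^i(X,\mathcal O)$ and $H^i(X,\mathbb L)$ is finite, and both vanish for $i>d$. By (2), $K(X)/p$ is bounded above, with finitely generated cohomology over $\mathbb F_p[u]$.

Let $\kappa$ be the residue field of a maximal ideal of $\mathbb F_p[u]$, and let $a\in\kappa$ be the image of $u$. We claim that $K(X)\otimes_\Lambda\kappa$ has no negative cohomology. If $a=0$, this follows from (1). If $a\ne0$, let $G'$ be the $p$-divisible group with module $P\otimes_{\mathbb Z_p}W(\kappa)$ and operators $F\otimes[a]$, $V\otimes[a]^{-1}$. Lemma 3.1 gives $K(X)\otimes_\Lambda\kappa\simeq R\Gamma_{\rm fl}(X,G'[p])$, which proves the claim.

The fibre of the module $H^i(K(X)/p)$ at $\kappa$ injects into $H^i(K(X)\otimes_\Lambda\kappa)$. So $H^i(K(X)/p)=0$ for $i<0$, and $K(X)/p$ is perfect over $\mathbb F_p[u]$. Both assertions now follow from $p$-completeness. ∎

## 4. Descent up to isogeny

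Let $\mathrm{Fr}$ be the $q$-power Frobenius, a natural $k$-endomorphism of derived $k$-schemes. Call a map of complexes an *isogeny* if each cohomology group of its cone is killed by a power of $p$.

**Lemma 4.1.** (a) *$\mathrm{Fr}^*$ is an isogeny of $K(X)$.*

(b) *If $B$ is an animated $k$-algebra with finitely many nonzero homotopy groups, then $K(B)[1/p]\simeq K(\pi_0B)[1/p]$.*

*Proof.* (a) The maps $(\iota,p)$ give a natural isogeny from $K$ to the fibre of $p-uF\otimes\varphi$ on $C^0\widehat\otimes\Lambda$. Consider the kernel and cokernel of this operator on any cohomology group. On both,
$$q=u^f(F\otimes\varphi)^f=u^f(F^f\otimes1)\circ\mathrm{Fr}^*,$$
and the factors commute. This proves (a).

(b) By the Postnikov tower, it suffices to treat a square-zero extension $\rho:B'\to B''$. Frobenius induces the zero map on cotangent complexes, as one sees on a polynomial resolution. So the obstruction to lifting it vanishes, and there is $s:B''\to B'$ with $\rho s\simeq\mathrm{Fr}$. The maps $s\rho$ and $\mathrm{Fr}_{B'}$ lift the same map to $B''$, so they differ by a derivation. Precomposition with Frobenius kills that derivation, giving $s\rho\,\mathrm{Fr}\simeq\mathrm{Fr}^2$. By (a), $K(\rho)[1/p]$ has a left and a right inverse. ∎

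**Proposition 4.2.** *Let $X'\to X$ be a proper map of separated $k$-schemes of finite type that is an isomorphism outside a closed subscheme $D\subset X$. Let $D'$ be the preimage of $D$. Then $K(X,D)[1/p]\simeq K(X',D')[1/p]$.*

*Proof.* By Zariski descent we may assume that $X$ is affine and $D=V(x_1,\dots,x_n)$. Put
$$S=k[x_1,\dots,x_n],\qquad I_r=(x_1^r,\dots,x_n^r),\qquad S_r=S/I_r,$$
where $S$ is a polynomial ring. Let $X_r$ and $X'_r$ be the derived base changes from $S$ to $S_r$. For a functor $\mathcal F$, let $\mathcal F_r$ be the fibre of $\mathcal F(X,X_r)\to\mathcal F(X',X'_r)$. These complexes form a tower. By Lemma 4.1(b), it suffices to show that $K_1[1/p]=0$.

Call a tower of complexes $(T_r)$ *uniformly null* if for each $i$ there is a $c$ such that $H^i(T_{r+c})\to H^i(T_r)$ is zero for all $r\ge1$. This property is stable under shifts and extensions.

*Step 1: the tower $(K_r/p)$ is uniformly null.* Let $Q_{\mathcal O}$ and $Q_{\mathbb L}$ be the fibres of pullback from $X$ to $X'$ on $R\Gamma(-,\mathcal O)$ and on $R\Gamma(-,\mathbb L_{-/S})$. Let $Q$ denote either one. Its cohomology groups are finitely generated $\mathcal O(X)$-modules supported on $D$.

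Since $S$ has global dimension $n$, for each $i$ there is a $c$ such that every $x_j^c$ kills $H^i(Q\otimes_SJ)$, for all $S$-modules $J$. Hence $(Q\otimes_SJ_r)$ is uniformly null whenever $(J_r)$ is a tower of modules in which, for some fixed $j$, each transition $J_{r+c}\to J_r$ is $x_j^c$ times an $S$-linear map.

Each term of the Koszul resolution of $(I_r)$ is a finite sum of such towers. So is $I_r/I_r^2=\bigoplus_jS_r\cdot x_j^r$. Thus $(Q\otimes_S I_r)$ and $(Q\otimes_S I_r/I_r^2)$ are uniformly null.

By base change, $R\Gamma(-,\mathcal O)_r=Q_{\mathcal O}\otimes_SI_r$. By base change and the transitivity triangle, $R\Gamma(-,\mathbb L)_r$ is an extension of $Q_{\mathbb L}\otimes_SI_r$ by
$$Q_{\mathcal O}\otimes_S\mathrm{fib}(\Omega^1_{S/k}\to\mathbb L_{S_r/k}).$$
The last fibre is an extension of $I_r/I_r^2$ by $I_r\otimes_S\Omega^1_{S/k}$. So the towers for $\mathcal O$ and $\mathbb L$ are uniformly null, and (2) completes Step 1.

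*Step 2: Frobenius.* Fix $i$ and put $H=H^i(K_1)$. Let $c$ be the constant of Step 1 in degree $i$. Since $K_r/p^\nu$ is a $\nu$-fold extension of $K_r/p$, the map
$$H^i(K_{1+c\nu}/p^\nu)\to H^i(K_1/p^\nu)$$
is zero. The morphism $\mathrm{Fr}^m$ maps $X_{q^m}$ to $X_1$, and likewise for $X'$. So its action on $K_1$ factors through the transition map $K_{q^m}\to K_1$. As $H/p^\nu H$ injects into $H^i(K_1/p^\nu)$, we get
$$(\mathrm{Fr}^*)^mH\subset p^\nu H\qquad\text{whenever }q^m\ge1+c\nu.$$

By Lemma 4.1(a), there is an $a$ with $p^aH\subset\mathrm{Fr}^*H$. Hence $p^{am}H\subset(\mathrm{Fr}^*)^mH$ for every $m$. Choose $m$ with $q^m\ge1+c(am+1)$. Then $p^{am}H=p^{am+1}H$. The module $p^{am}H$ is derived $p$-complete, being the image of a map of derived $p$-complete modules. It is also $p$-divisible, so it is zero. ∎

**Proposition 4.3.** *For a proper hypercover $X_\bullet$ of a proper $k$-scheme $X$, we have $K(X)[1/p]\simeq K(X_\bullet)[1/p]$.*

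*Proof.* The functors $\mathcal O[u]$ and $\mathbb L[u]$ satisfy flat descent. For the second, apply [BMS, Theorem 3.1] over the base ring $k[u]$. By (2) and completeness, $K$ satisfies flat descent. By Lemma 3.2, inverting $p$ commutes with totalisation over simplicial proper schemes. So on proper schemes $\mathcal F=K[1/p]$ satisfies descent for finite flat covers. By Proposition 4.2 it also satisfies descent for abstract blow-up squares.

The rest is a standard argument (compare [BS, Theorem 2.9]). Let $Y\to X$ be a proper surjection with Čech nerve $Y_\bullet$. For $T$ proper over $X$, put $\mathcal G(T)=\mathrm{fib}(\mathcal F(T)\to\mathcal F(Y_\bullet\times_XT))$. Then $\mathcal G$ has the same two descent properties, and it vanishes when $T\to X$ factors through $Y$.

We show that $\mathcal G(T)=0$ by induction on $\dim T$. The blow-up square with empty source and centre $T_{\rm red}$ lets us assume that $T$ is reduced. Over each irreducible component, choose an integral closed subscheme of $Y\times_XT$ that is surjective and generically finite. Raynaud–Gruson flattening gives a proper birational map $T'\to T$ and a finite flat cover $T''\to T'$ that maps to $Y$ over $X$. Flat descent gives $\mathcal G(T')=0$. Blow-up descent and the induction hypothesis give $\mathcal G(T)\simeq\mathcal G(T')$.

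Thus $\mathcal F$ is a sheaf for proper surjections. It takes values in complexes concentrated in degrees $\ge0$, so it also satisfies descent for hypercovers. ∎

## 5. Proof of Theorem D

**Parts (a) and (b).** For $\ell\ne p$, the complex $R\Gamma(X,D;TG)$ is compactly supported étale cohomology of $U$. Then (a) is standard and (b) follows from (Q1).

Let $\ell=p$. Lemmas 3.1 and 3.2 give perfectness, and flat cohomology vanishes in negative degrees. The fibres of $\mathcal O_X\to\mathcal O_D$ and $\mathbb L_X\to\mathbb L_D$ lie in degrees $\le0$, so their hypercohomology lies in degrees $\le d$. By (2), $R\Gamma(X,D;TG)$ lies in degrees $\le d+2\le\max(2d+1,2)$.

For (b), both complexes have finitely generated $\mathbb Z_p$-cohomology in each degree. The map is a rational equivalence by Proposition 4.3 at $u=1$.

**Part (c) when all $H^i(X,D;TG)$ are finite.** We must show that
$$e\big(R\Gamma(X,D;TG)\big)=q^{-\chi\dim G}\,|L(U,G,1)|_\ell^{-1}.\tag{4}$$

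Suppose $\ell\ne p$. The eigenvalues of $\gamma$ on $H^j_c(\bar U,\mathbb Q_\ell)\otimes TG$ are the ratios $\alpha/\omega$, where $\alpha$ runs over the eigenvalues of $G$ and $\omega$ over the geometric Frobenius eigenvalues on $H^j_c$. These ratios are $\ell$-adic units, so $|1-\alpha/\omega|_\ell=|1-\omega/\alpha|_\ell$. Grothendieck's trace formula now gives (4).

Suppose $\ell=p$. Choose a smooth hypercover of $X$. By Proposition 4.3, (3) and (Q3), the module $H^{j+1}(K(X))[1/p]$ is the cokernel of the injective map
$$1-uV^{-1}\otimes\varphi\quad\text{on}\quad(P\otimes_WH^j_{\rm rig}(X))\otimes_{\mathbb Q_p}\Lambda[1/p].$$
For a $\sigma$-linear operator $\psi$ one has $\det_{\mathbb Q_p}(1-u\psi)=\det_{W[1/p]}(1-u^f\psi^f)$. So by (Q3), $\mathrm{ch}\,K(X)$ and $L(X,G,u^f)$ have the same divisor on $\mathrm{Spec}\,\Lambda[1/p]$. The same holds for $D$. Therefore
$$\mathrm{ch}\,K(X,D)=p^\mu L(U,G,u^f)\quad\text{modulo }\Lambda^\times$$
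for some integer $\mu$.

Apply Lemma 2.1(a) at $u=0$. Since $L(U,G,0)=1$, formula (1) gives $p^\mu=q^{-\chi\dim G}$. Applying the same lemma at $u=1$, together with Lemma 3.1, gives (4).

**Part (c) in general.** Put $C=R\Gamma(\bar X,\bar D;TG)$ and
$$\mathcal C=\mathrm{fib}\big(1-(1+y)\gamma\mid C[[y]]\big).$$
This complex is $(\ell,y)$-complete. Its reduction modulo $(\ell,y)$ is $R\Gamma_{\rm fl}(X,D;G[\ell])$, which has finite total cohomology by (a). So $\mathcal C$ is perfect over $\mathbb Z_\ell[[y]]$. We have $\mathcal C/y=R\Gamma(X,D;TG)$, and the Bockstein operator is $\pm\theta$. Hence Lemma 2.1(b) applies to $\mathcal C$.

For $\lambda\in\ell\mathbb Z_\ell$, let $G_\lambda$ be the twist of $G$ by the character $\gamma\mapsto1+\lambda$. It has the same dimension as $G$, and its eigenvalues are the $(1+\lambda)\alpha_j$. Also $\mathcal C/(y-\lambda)=R\Gamma(X,D;TG_\lambda)$. Since $\mathcal C$ has torsion cohomology, this specialisation has finite cohomology for all small $\lambda\ne0$. Lemma 2.1(a) and (4) give
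$$|\mathrm{ch}(\mathcal C)(\lambda)|_\ell^{-1}=q^{-\chi\dim G}\,\big|L\big(U,G,(1+\lambda)^{-1}\big)\big|_\ell^{-1}.$$
Let $\lambda\to0$ and compare orders and leading coefficients. Lemma 2.1(b) then gives (c). ∎

## 6. Proof of Theorem A

Write $T_\ell A$ for $T(A[\ell^\infty])$. The Kummer sequence gives
$$\widehat{\mathcal W}(X)=\prod_\ell R\Gamma(X,T_\ell A)[1].\tag{5}$$
This is also the profinite completion of $R\Gamma_\sharp(X,A)$.

We first treat smooth projective schemes, following the argument of [Ra, §5].

**Lemma 6.1.** *Let $Y$ be smooth and projective over $k$. Then $A(Y)$ is finitely generated, and the cone $Q$ of the natural map*
$$(1,\theta):A(Y)\oplus A(Y)[-1]\to\mathcal W(Y)$$
*has finite total cohomology.*

*Proof.* We may assume that $Y$ is connected. Replacing $k$ by the constant field of $Y$ leaves $\mathcal W(Y)$ unchanged and changes $\theta$ by a nonzero integer factor. So we may assume that $Y$ is geometrically connected. Let $B=\mathrm{Pic}^0_{Y,\rm red}$. Then $A(Y)$ is an extension of $\mathrm{Hom}_k(A^t,B)$ by the finite group $A(k)$.

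Let $j$ be the inclusion of the generic point of $\bar Y$. Weil's extension theorem gives $A=j_*j^*A$ on $\bar Y_{\rm et}$. Higher Galois cohomology is torsion, so $H^i(\bar Y,A)$ is torsion for $i>0$. Since $\gamma$ has finite orbits on $A(\bar Y)$, it follows that $Q$ has torsion cohomology. It therefore suffices to show that the $\ell$-adic completion of $Q$ has finite total cohomology for every $\ell$, and is zero for almost all $\ell$.

We use the exact sequences
$$0\to H^{i-1}(\bar Y,T_\ell A)_\gamma\to H^i(Y,T_\ell A)\to H^i(\bar Y,T_\ell A)^\gamma\to0.\tag{6}$$
For a finite commutative group scheme $N$ with Cartier dual $N^\vee$, one has $H^1_{\rm fl}(\bar Y,N)=\mathrm{Hom}(N^\vee,\mathrm{Pic}_{\bar Y})$ [Mi2, III.4.16]. Hence for every $\ell$, including $p$,
$$H:=H^1(\bar Y,T_\ell A)=\mathrm{Hom}_{\bar k}(A^t[\ell^\infty],B[\ell^\infty]).$$
On this group $\gamma$ acts by $\phi\mapsto\pi_B\,\phi\,\pi_{A^t}^{-1}$, where $\pi_B$ and $\pi_{A^t}$ are the Frobenius endomorphisms. By (Q4), $\gamma$ is killed by a squarefree polynomial in $\mathbb Q[x]$ that is independent of $\ell$. So $H^\gamma\to H_\gamma$ has finite kernel and cokernel, and it is bijective for almost all $\ell$.

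Also $\mathrm{rank}\,H^\gamma=\mathrm{rank}\,A(Y)$ by (Q4), and $H^0(\bar Y,T_\ell A)_\gamma\cong A(k)[\ell^\infty]$ is finite. The Kummer map $A(Y)\otimes\mathbb Z_\ell\to H^1(Y,T_\ell A)$ is injective with torsion-free cokernel, so it is bijective. By (6), the map $\theta:H^1(Y,T_\ell A)\to H^2(Y,T_\ell A)$ has finite kernel.

Suppose $\ell\ne p$ and $i\neq1$. By (Q2), the determinant of $1-\gamma$ on $H^i(\bar Y,T_\ell A)[1/\ell]$ is a nonzero rational number independent of $\ell$. So $1-\gamma$ has finite kernel and cokernel on $H^i(\bar Y,T_\ell A)$. By torsion-freeness it is bijective for almost all $\ell$. With (6), this proves both claims away from $p$.

Suppose $\ell=p$. By (3) at $u=1$ and (Q2), only $H^1_{\rm crys}(Y)$ contributes rationally. So $H^i(Y,T_pA)[1/p]$ vanishes for $i\neq1,2$, and it has the same dimension for $i=1$ and $i=2$. Thus $\theta:H^1\to H^2$ is rationally bijective. Theorem D(a) finishes the proof. ∎

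**Computing the sheafification.** Let $X_\bullet$ be a smooth hypercover of a proper scheme $X$. By Lemma 6.1 and the descent spectral sequence, $\mathcal W(X_\bullet)$ has finitely generated cohomology in each degree. Completion commutes with totalisation, so
$$\widehat{\mathcal W}(X_\bullet)=\mathcal W(X_\bullet)\otimes\widehat{\mathbb Z},\qquad\mathcal V(X_\bullet)=\mathcal W(X_\bullet)\otimes(\widehat{\mathbb Z}/\mathbb Z).$$
For $\ell\ne p$, (5) and (Q1) give $\mathcal W(X_\bullet)\otimes\mathbb Z_\ell=R\Gamma(X,T_\ell A)[1]$. So any map between smooth hypercovers of $X$ induces an equivalence on $\mathcal W\otimes\mathbb Q$. Since $\widehat{\mathbb Z}/\mathbb Z$ is a $\mathbb Q$-vector space, it also induces an equivalence on $\mathcal V$.

The presheaf $\mathcal V$ lies in degrees $\ge-1$ and takes finite disjoint unions to products. By Verdier's hypercovering theorem, $H^i(\mathcal V^h(X))$ is the filtered colimit of the groups $H^i(\mathcal V(X_\bullet))$ over hypercovers up to homotopy. Smooth hypercovers are cofinal by (Q1). Hence $\mathcal V^h(X)\simeq\mathcal V(X_\bullet)$ for every smooth hypercover, and
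$$R\Gamma_\sharp(X,A)\simeq\widehat{\mathcal W}(X)\times_{\widehat{\mathcal W}(X_\bullet)}\mathcal W(X_\bullet).$$

**Finite generation.** By (5) and Theorem D(b), the cone of $R\Gamma_\sharp(X,A)\to\mathcal W(X_\bullet)$ has finite cohomology groups. So every $H^i_\sharp(X,A)$ is finitely generated, and the same follows for pairs. Consequently, for all $\ell$,
$$H^i_\sharp(X,D;A)\otimes\mathbb Z_\ell=H^{i+1}(X,D;T_\ell A),\tag{7}$$
compatibly with $\theta$ up to sign. For $\ell\ne p$ the right side is $H^{i+1}_c(U,T_\ell A)$, which does not depend on the pair.

**The rational structure.** Choose a smooth hypercover $D_\bullet$ of $D$ refining $X_\bullet\times_XD$. Let $J$ be the fibre of the map of cochain complexes $A(X_\bullet)\otimes\mathbb Q\to A(D_\bullet)\otimes\mathbb Q$. Lemma 6.1 gives
$$R\Gamma_\sharp(X,D;A)\otimes\mathbb Q\simeq J\oplus J[-1],\tag{8}$$
where $\theta$ maps the first summand identically to the second. So $(H^*_\sharp\otimes\mathbb Q,\theta)$ is exact, and the groups $h^i$ are finite.

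**Conclusion.** By (7) and Theorem D(a), $H^i_\sharp$ vanishes unless $-1\le i\le\max(2d,1)$. The group $H^{-1}_\sharp$ is finite by (8). It is torsion-free by (7), because $H^0(X,D;T_\ell A)$ is a Tate module. So it is zero, and part 1 is proved.

The cone of $R\Gamma_W\to R\Gamma_\sharp$ is $\mathbb Q$-linear, so it vanishes exactly when its cohomology groups are finitely generated. With Lemma 6.1, this proves part 2.

Rational exactness of $\theta$ gives $\sum(-1)^ir_i=0$. Now apply Theorem D(c) to $A[\ell^\infty]$, whose dimension is $g$ for $\ell=p$ and $0$ otherwise. The shift in (7) gives
$$\mathrm{ord}\,L=\sum(-1)^{i+1}(i+1)r_i=-\sum(-1)^i\,i\,r_i.$$
Multiplying the formulas for $|L^*|_\ell^{-1}$ over all $\ell$ gives part 4. ∎

## 7. Proofs of Theorems B and C

*Proof of Theorem B.* Since $Z(U,t)\in\mathbb Q(t)$, all conjugates of $\pi$ give the same order $\rho_\pi$. Hence $\mathrm{ord}\,L(U,A,t)=2g\rho_\pi$, and Theorem A gives the first assertion.

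Let $v\mid\ell$ be a prime of $O$. Let $N_v$ be the norm from $\mathbb Q(\pi)_v$ to $\mathbb Q_\ell$, and put $G=A[v^\infty]$. The eigenvalues of $G$ are the $\mathbb Q_\ell$-conjugates of $\pi\in\mathbb Q(\pi)_v$, each with multiplicity $m$. Therefore
$$L^*(U,G)=N_v(c_\pi)^m,\qquad q^{\dim G}=|N_v\pi|_\ell^{-m}.$$
For $\ell=p$, the second equality holds because $\det V^f$ has valuation $f\dim G$. For $\ell\neq p$ both sides are $1$.

By (7), $h_G^{i+1}=h^i\otimes_OO_v$. So Theorem D(c) says that the $v$-components of the two fractional ideals have the same norm. Both are powers of $v$, so they are equal. ∎

*Proof of Theorem C.* For every $\ell$, the eigenvalues of $G_\ell$ are the numbers $x^{af}$ with $x^b=p$. Also $\dim G_p=a$. These eigenvalues have complex absolute value $q^{a/b}$, which is not of the form $q^{j/2}$ with $j\in\mathbb Z$.

Let $Y$ be smooth and projective. By (Q2), and by (3) at $p$, the complex $R\Gamma(Y,TG_\ell)$ has finite cohomology for every $\ell$. As in Lemma 6.1, it is zero for almost all $\ell$. Only finitely many terms of a smooth hypercover contribute in a bounded range of degrees. So Theorem D(a) and (b) extend both statements to all proper schemes, and then to pairs.

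It follows that $H^i_{\rm fl}(X,D;G_{a/b})=\bigoplus_\ell H^{i+1}(X,D;TG_\ell)$. This group is finite, and it is zero for large $i$. Multiply (4) over all $\ell$. ∎

## 8. The correction is necessary

The following example is analogous to Geisser's counterexample at integers in [Ge]. Let $q$ be a square and let $E$ be as in §1.1.

**Proposition 8.1.** *There is a normal projective threefold $X$ over $k$ such that some $H^i_W(X,E)$ is not finitely generated.*

*Proof.* Choose a quartic form $f_4(x,y,z)$ whose zero locus meets the triangle $\Delta=\{xyz=0\}$ transversally in twelve smooth geometric points. The surface $S=\{wxyz=f_4\}\subset\mathbb P^3$ has a single singular point, so it is normal. Blowing up this point gives the blow-up $\tilde S$ of $\mathbb P^2$ in the twelve points. The exceptional curve of $\tilde S\to S$ is isomorphic to $\Delta$.

Since $\tilde S$ is a smooth rational surface, its geometric $H^1$ vanishes. So $H^1(\bar\Delta,\mathbb Q_\ell)=\mathbb Q_\ell$ injects into $H^2(\bar S,\mathbb Q_\ell)$. Put $X=S\times E$. Then $H^3(\bar X,\mathbb Q_\ell)$ contains $H^1(\bar E,\mathbb Q_\ell)$ as a Galois submodule. The action of $\gamma$ on $H^1(\bar E,\mathbb Q_\ell)\otimes T_\ell E$ is trivial. By (7), $H^2_\sharp(X,E)$ therefore has rank at least $4$.

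Let $T\to\bar X$ be étale. A rational map from $T$ to $E$ extends to the smooth scheme $T\times_S\tilde S$. It is constant on the fibres over $T$, which are points or connected unions of rational curves. Since $T$ is normal, the map descends to $T$. So $E=j_*j^*E$ on $\bar X_{\rm et}$, where $j$ is the inclusion of the generic point.

As in Lemma 6.1, $H^i(\bar X,E)$ is then torsion for $i>0$, and so $H^2_W(X,E)$ is torsion. Thus $H^2_W(X,E)\not\cong H^2_\sharp(X,E)$, and part 2 of Theorem A gives the result. ∎
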